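\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\act}{\operatorname{act}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\Set}[2]{\{{#1}~\vert~{#2}\}}
\newcommand{\seq}[2]{\langle{#1}~\vert~{#2}\rangle}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\NS}{NS}
\newcommand{\HH}[1]{\mathrm{H}(#1)}
\newcommand{\Del}{\mathbf{\Delta}_1}
\newcommand{\Add}[2]{\mathrm{Add}({#1},{#2})}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\ZFC}{\mathrm{ZFC}}
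\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\FA}{\mathrm{FA}}
\newcommand{\DDD}{\mathbb{D}}
\newcommand{\OOO}{\mathbb{O}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\calU}{\mathcal{U}}

\title{Weak compactness and the complexity of non-stationary ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-stationary ideals, $\Delta_1$-definability, weakly compact cardinals, tree property, guessing sequences, forcing axioms}

\begin{document}

\begin{abstract}
Given an uncountable cardinal $\kappa=\kappa^{{<}\kappa}$, we characterize the restrictions of the non-stationary ideal on $\kappa$ that can be made $\Delta_1$-definable by ${<}\kappa$-directed closed forcing. The only obstruction is a form of the tree property. In particular, the full ideal can be made $\Delta_1$-definable at every inaccessible cardinal that is not weakly compact. We then show that every model of the $\GCH$ has a cofinality-preserving extension in which the non-stationary ideal on an uncountable regular cardinal is $\Delta_1$-definable if and only if the cardinal is not weakly compact. This pattern is compatible with a supercompact cardinal, but not with infinitely many strongly compact cardinals. Finally, we show that $\MM^{++}$ leaves the complexity of the ideal undecided at every cardinal $\kappa=\kappa^{{<}\kappa}$ above $\omega_2$.
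\end{abstract}

\maketitle

\section{Introduction}

A subset of an uncountable regular cardinal $\kappa$ belongs to the \emph{non-stationary ideal} $\NS_\kappa$ if some closed unbounded set avoids it. Thus $\NS_\kappa$ and its \emph{restrictions}
$$\NS\res S ~ = ~ \Set{A\subseteq S}{A\in\NS_\kappa}$$
to stationary sets $S\subseteq\kappa$ have $\Sigma_1$-definitions with parameters in $\HH{\kappa^+}$. We call them \emph{$\Del$-definable} if they also have $\Pi_1$-definitions with such parameters. This says that stationarity, which is a statement about all closed unbounded sets, can be verified by exhibiting a single subset of $\kappa$.

The question of when this is possible goes back to Mekler and Shelah \cite{MS} and Mekler and V\"a\"an\"anen \cite{MV}. They showed that under $\CH$ the $\Del$-definability of $\NS_{\omega_1}$ amounts to the existence of a \emph{canary tree}, and that $\ZFC+\CH$ does not decide whether there is one. Write $S^\kappa_\lambda$ for the set of ordinals of cofinality $\lambda$ below $\kappa$. Hyttinen and Rautila \cite{HR} corrected the forcing construction and extended it to $\NS\res S^{\lambda^+}_\lambda$ for regular $\lambda$. S.~Friedman, Hyttinen and Kulikov \cite{FHK} proved that none of these ideals is $\Del$-definable in $\LL$, and they obtained positive consistency results for certain co-stationary sets. For the full ideal, S.~Friedman, Wu and Zdomskyy \cite{FWZ} showed that for any given successor cardinal $\kappa$ of $\LL$, a cardinal-preserving forcing over $\LL$ makes $\NS_\kappa$ $\Del$-definable.

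Large cardinals impose a limit: $\NS_\kappa$ is not $\Del$-definable if $\kappa$ is weakly compact (see S.~Friedman and Wu \cite{FW}, and also \cite{Survey}). On the other hand, \cite{FW} shows that the restriction of the ideal on a measurable cardinal to a set of measure zero can be made $\Del$-definable while measurability is preserved.

The work closest to ours is that of Cox and L\"ucke \cite{CL}. They showed that a variant of the iteration of \cite{HR} is equivalent to a directed closed forcing and handles the approachable part of $S^{\lambda^+}_\lambda$. Using stationary reflection, they deduced that $\MM^{++}$ is compatible with the $\Del$-definability of $\NS\res S^{\omega_2}_\omega$, and that certain forcing axioms compatible with $\CH$ allow the $\Del$-definability of $\NS_{\omega_2}$. The whole subject is surveyed in \cite{Survey}.

These results leave the basic question open: \emph{for which cardinals, and which stationary sets, is $\Del$-definability possible?} To our knowledge, it was not known whether the full ideal can be $\Del$-definable at any inaccessible cardinal, or at all successor cardinals at once.

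Our answer uses the following notion. Suppose that $\kappa^{{<}\kappa}=\kappa$, and write $\HH{\kappa}$ as the union of a continuous increasing sequence $\seq{M_\delta}{\delta<\kappa}$ of sets of size less than $\kappa$. We call $S\subseteq\kappa$ \emph{slender} if there is a tree $U\subseteq{}^{{<}\kappa}\kappa$ without cofinal branches such that $U\cap M_\delta$ has a branch of length $\delta$ for all but non-stationarily many $\delta\in S$. All sets in the approachability ideal $I[\kappa]$ are slender, and $\kappa$ itself is slender if there is a $\kappa$-Aronszajn tree.

\begin{theorem}\label{Main1}
Let $\kappa$ be an uncountable cardinal with $\kappa^{{<}\kappa}=\kappa$.
\begin{enumerate}
\item If $S\subseteq\kappa$ is stationary and $\NS\res S$ is $\Del$-definable, then $S$ is slender.
\item There is a ${<}\kappa$-directed closed poset with the $\kappa^+$-chain condition which forces that $\NS\res S$ is $\Del$-definable for every stationary set $S\subseteq\kappa$ that is slender in the ground model.
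\end{enumerate}
\end{theorem}

Hence ${<}\kappa$-directed closed forcing can make $\NS\res S$ $\Del$-definable if and only if it can make $S$ slender. The first part of the theorem is a short diagonal argument, and the second part is our main result. At inaccessible cardinals, it shows that the known obstruction is the only one.

\begin{theorem}\label{Main2}
Let $\kappa$ be an inaccessible cardinal that is not weakly compact, and let $\theta$ be an infinite cardinal with $\theta^\kappa=\theta$. Then some ${<}\kappa$-directed closed, cofinality-preserving poset forces that $2^\kappa=\theta$ and $\NS_\kappa$ is $\Del$-definable. The same holds for every uncountable $\kappa=\kappa^{{<}\kappa}$ such that $\kappa\in I[\kappa]$ or there is a $\kappa$-Aronszajn tree.
\end{theorem}

The closure of these posets allows us to treat all cardinals simultaneously.

\begin{theorem}\label{Main3}
Assume the $\GCH$. There is a cofinality-preserving class forcing extension $\VV[G]$ satisfying $\ZFC+\GCH$ with the following properties:
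\begin{enumerate}
\item In $\VV[G]$, if $\kappa$ is an uncountable regular cardinal, then $\NS_\kappa$ is $\Del$-definable if and only if $\kappa$ is not weakly compact.
\item Every weakly compact cardinal of $\VV$ is weakly compact in $\VV[G]$.
\item If $\VV$ has a supercompact cardinal, then the least one is supercompact in $\VV[G]$.
\end{enumerate}
\end{theorem}

In particular, if $\ZFC$ is consistent, then so is the statement that $\NS_\kappa$ is $\Del$-definable for \emph{every} uncountable regular $\kappa$. The next result shows that the pattern in Theorem \ref{Main3} cannot coexist with infinitely many strongly compact cardinals.

\begin{theorem}\label{Main4}
If $\lambda$ is a singular limit of strongly compact cardinals, then $\NS_{\lambda^+}$ is not $\Del$-definable.
\end{theorem}

Finally, we return to forcing axioms. Martin's Maximum implies that $\NS_{\omega_1}$ is not $\Del$-definable \cite{HLSW}. Above $\omega_2$, the situation is different.

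\begin{corollary}\label{Main5}
Let $\FA$ be one of the axioms $\PFA^{+\mu}$ or $\MM^{+\mu}$, where $0\leq\mu\leq\omega_1$ is a cardinal. Assume $\FA$ and let $\kappa>\omega_2$ satisfy $\kappa^{{<}\kappa}=\kappa$. Then $\FA$ holds in a cofinality-preserving extension in which $\NS_\kappa$ is $\Del$-definable, and also in one in which it is not.
\end{corollary}

Theorem \ref{Main1} also yields the two main theorems of \cite{CL} without any use of stationary reflection (see Remark \ref{remark:CL}).

The outline of our forcing comes from \cite{MS}, \cite{HR} and \cite{CL}. A generic object is added first and witnesses for stationarity are added afterwards. The whole iteration is closed because its first coordinate can still be chosen freely at limits. There are two new ingredients. First, the generic object is a guessing sequence instead of a tree, and a witness is simply an unbounded subset of $\kappa$. Second, we do not prove that the tails of the iteration preserve stationary sets; the earlier proofs of this depend on approachability. Instead, we attach a test forcing to each tree $U$ without cofinal branches. We show that if a tail destroys the stationarity of a set whose slenderness is witnessed by $U$, then the test forcing already does so. Only sets that pass a test receive witnesses.

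\section{Preliminaries}

Unless stated otherwise, $\kappa$ is an uncountable cardinal with $\kappa^{{<}\kappa}=\kappa$. Then $\kappa$ is regular and $\HH{\kappa}$ has size $\kappa$. For a set $y$ of ordinals, $\Lim(y)$ is the set of all $\zeta$ with $0<\zeta<\sup(y)$ and $\sup(y\cap\zeta)=\zeta$. Final segments are understood to be non-empty. A \emph{tree on $\kappa$} is a non-empty set $U\subseteq{}^{{<}\kappa}\kappa$ that is closed under initial segments, and $[U]$ is the set of all $x\in{}^\kappa\kappa$ whose proper initial segments lie in $U$.

We use the usual tree representation of $\Sigma_1$-definable sets (see \cite{MV} and \cite[Section 2]{Luecke}). Here $\chi_A$ is the characteristic function of $A\subseteq\kappa$.

\begin{lemma}\label{lemma:Rep}
Let $\mathcal{B}$ be a set of subsets of $\kappa$ that is definable by a $\Sigma_1$-formula with parameters in $\HH{\kappa^+}$. Then there is a set $T\subseteq\bigcup_{\gamma<\kappa}({}^\gamma 2\times{}^\gamma\kappa)$ such that for every $A\subseteq\kappa$, the set
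$$T_A ~ = ~ \Set{t\in{}^{{<}\kappa}\kappa}{(\chi_A\res\dom(t),t)\in T}$$
is a tree on $\kappa$, and $A\in\mathcal{B}$ if and only if $[T_A]\neq\emptyset$.
\end{lemma}

The following properties of closed forcing are standard. The last one is proved by deciding longer and longer pieces of a name for a branch along a descending sequence of length $\kappa$.

\begin{lemma}\label{lemma:Closed}
Let $G$ be generic over $\VV$ for a poset with a dense ${<}\kappa$-closed subset.
\begin{enumerate}
\item Every sequence of elements of $\VV$ of length less than $\kappa$ in $\VV[G]$ belongs to $\VV$.
\item Every subset of $G$ of size less than $\kappa$ in $\VV[G]$ has a lower bound in $G$.
\item If $U$ is a tree on $\kappa$ with $[U]=\emptyset$ in $\VV$, then $[U]=\emptyset$ in $\VV[G]$.
\end{enumerate}
\end{lemma}

The next two results are only needed in Section \ref{section:Appl}. A poset is \emph{$\kappa$-strategically closed} if, in the game in which two players build a descending sequence, the player moving at even stages (including limits) has a strategy to keep the game going for $\kappa$ moves.

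\begin{lemma}[Lambie-Hanson \cite{LH}; see also {\cite[Section 4]{LHL}}]\label{lemma:Square}
Let $\mu<\kappa$ be an uncountable regular cardinal. There is a poset $\SSS(\kappa,\mu)\subseteq\HH{\kappa}$, definable over $\HH{\kappa}$ from $\mu$, that is ${<}\mu$-directed closed and $\kappa$-strategically closed and adds a $\square^{\mathrm{ind}}(\kappa,\mu)$-sequence. In particular, it forces that there is a $\kappa$-Aronszajn tree.
\end{lemma}

\begin{lemma}[\cite{Larson}, \cite{KY}, {\cite[Theorem 4.7]{Cox}}]\label{lemma:FA}
The axioms $\PFA^{+\mu}$ and $\MM^{+\mu}$ for $0\leq\mu\leq\omega_1$, as well as $\mathrm{SCFA}$ and $\FA^+(\sigma\text{-closed})$, are preserved by ${<}\omega_2$-directed closed forcing.
\end{lemma}

\section{Slender sets}

Fix a continuous increasing sequence $\vec{M}=\seq{M_\delta}{\delta<\kappa}$ of non-empty sets of size less than $\kappa$ with union $\HH{\kappa}$.

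\begin{definition}
Given a tree $U$ on $\kappa$, let $S(U)$ be the set of limit ordinals $\delta<\kappa$ for which there is $b\in{}^\delta\kappa$ with $b\res\gamma\in U\cap M_\delta$ for all $\gamma<\delta$. A set $S\subseteq\kappa$ is \textbf{slender} if $S\setminus S(U)$ is non-stationary for some tree $U$ on $\kappa$ with $[U]=\emptyset$.
\end{definition}

The definition is modeled on the slender lists of Wei{\ss} \cite{Weiss}. A different choice of $\vec{M}$ changes $S(U)$ only on a non-stationary set. The set $S(U)$ is the same in all outer models with the same $\HH{\kappa}$, so Lemma \ref{lemma:Closed} shows that slenderness is preserved by ${<}\kappa$-closed forcing.

Recall that $S\in I[\kappa]$ if there is a sequence $\seq{z_\alpha}{\alpha<\kappa}$ of bounded subsets of $\kappa$ such that all but non-stationarily many $\delta\in S$ have a cofinal subset of order type less than $\delta$ whose proper initial segments all appear in $\seq{z_\alpha}{\alpha<\delta}$.

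\begin{lemma}\label{lemma:Examples}
\begin{enumerate}
\item If there is a $\kappa$-Aronszajn tree, then $\kappa$ is slender.
\item Every element of $I[\kappa]$ is slender. In particular, $S^\kappa_\omega$ is slender.
\item If $\kappa$ is weakly compact, then $\kappa$ is not slender.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a $\kappa$-Aronszajn tree with underlying set $\kappa$, and let $U$ consist of the increasing enumerations of the sets of predecessors of its nodes. Then $[U]=\emptyset$, and the levels of $U$ are non-empty and have size less than $\kappa$. For club many $\delta$, all elements of $U$ of length less than $\delta$ lie in $M_\delta$. For such $\delta$, any element of $U$ of length $\delta$ witnesses $\delta\in S(U)$.

(2) Let $U$ consist of the empty sequence and all non-empty $u\in{}^{{<}\kappa}\kappa$ such that $u(\gamma)\geq\gamma$ for all $\gamma\in\dom(u)$ and $\Set{u(\gamma)}{0<\gamma\in\dom(u)}$ has order type at most $u(0)$. The regularity of $\kappa$ implies $[U]=\emptyset$. Let $\seq{z_\alpha}{\alpha<\kappa}$ witness $S\in I[\kappa]$. For club many $\delta$, we have $M_\delta\prec\HH{\kappa}$, $M_\delta\cap\kappa=\delta$ and $z_\alpha\in M_\delta$ for all $\alpha<\delta$. Suppose that $\delta$ is such an ordinal and $a\subseteq\delta$ is a cofinal set as in the definition of $I[\kappa]$. Let $b(0)$ be the order type of $a$, and set $b(\gamma)=\min(a\setminus\gamma)$ for $0<\gamma<\delta$. Each $b\res\gamma$ lies in $U$ and is definable from $\gamma$, $b(0)$ and a proper initial segment of $a$. Hence $b$ witnesses $\delta\in S(U)$. For the last statement, let the $z_\alpha$ enumerate the finite subsets of $\kappa$.

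(3) The statement $[U]=\emptyset$ is $\Pi^1_1$ over $\VV_\kappa$. If it holds, then it reflects to stationarily many $\delta$ with $M_\delta=\VV_\delta$, and none of these lies in $S(U)$.
\end{proof}

The next lemma isolates the combinatorial content of the undefinability result for weakly compact cardinals in \cite{FW}.

\begin{lemma}\label{lemma:Necessary}
If $S\subseteq\kappa$ is stationary and $\NS\res S$ is $\Del$-definable, then $S$ is slender.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma:Rep} to the family of stationary subsets of $S$ to obtain $T$. Whether $\delta$ belongs to $S(T_A)$ depends only on $A\cap\delta$. We can therefore define $A$ by recursion so that
$$A ~ = ~ S\setminus S(T_A).$$
If $x\in[T_A]$, then $A$ is stationary by the choice of $T$. But $x\res\delta$ witnesses $\delta\in S(T_A)$ for club many $\delta$, so $A$ is also non-stationary. Hence $[T_A]=\emptyset$. The choice of $T$ now shows that $A$ is non-stationary, so $T_A$ witnesses that $S$ is slender.
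\end{proof}

The proof of the following lemma is the argument of Magidor and Shelah \cite[Theorem 3.1]{MaSh} for the tree property, with the sets $M_\alpha$ in place of the levels of a tree.

\begin{lemma}\label{lemma:Singular}
Let $\lambda$ be a singular limit of strongly compact cardinals and set $\kappa=\lambda^+$. Then $\kappa^{{<}\kappa}=\kappa$ and $\kappa$ is not slender.
\end{lemma}

\begin{proof}
Let $\nu$ be the cofinality of $\lambda$ and let $\seq{\lambda_\xi}{\xi<\nu}$ be an increasing sequence of strongly compact cardinals above $\nu$ with limit $\lambda$. By Solovay's theorem \cite{Solovay}, we have $\kappa^{{<}\lambda_0}=\kappa$. Since $\lambda$ is a strong limit, this gives $2^\lambda=\lambda^\nu=\kappa$, and so $\kappa^{{<}\kappa}=\kappa$.

Let $U$ be a tree on $\kappa$ such that $S(U)$ contains a club. We show that $[U]\neq\emptyset$. Fix surjections $e_\alpha:\lambda\to M_\alpha$. Let $j:\VV\to N$ be the ultrapower by a fine $\lambda_0$-complete ultrafilter on $\wp_{\lambda_0}(\kappa)$. Then $\delta=\sup(j[\kappa])<j(\kappa)$ and $\delta\in j(S(U))$. Let $b\in N$ witness this. We have $j(\vec{M})_\delta=\bigcup_{\alpha<\kappa}j(M_\alpha)$ and $j(\lambda)=\sup_{\xi<\nu}j(\lambda_\xi)$. So for each $\alpha<\kappa$ there are $\alpha'<\kappa$ and $\xi<\nu$ with $b\res j(\alpha)\in j(e_{\alpha'}[\lambda_\xi])$. A single $\xi$ works for all $\alpha$ in some unbounded set $Z\subseteq\kappa$.

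For $\alpha\in Z$, set $W_\alpha=U\cap{}^\alpha\kappa\cap e_{\alpha'}[\lambda_\xi]$. Then $b\res j(\alpha)\in j(W_\alpha)$. By elementarity, if $\alpha<\beta$ are in $Z$, then some element of $W_\alpha$ is an initial segment of some element of $W_\beta$. Enumerate $W_\alpha$ as $\Set{u^\alpha_\zeta}{\zeta<\lambda_\xi}$, and fix a $\lambda_{\xi+1}$-complete ultrafilter on $Z$ that contains no bounded sets. For each $\alpha\in Z$, there are $\zeta,\zeta'<\lambda_\xi$ such that $u^\alpha_\zeta\subseteq u^\beta_{\zeta'}$ for almost all $\beta$. A single pair $(\zeta,\zeta')$ works for unboundedly many $\alpha$. For these $\alpha$, any two of the sequences $u^\alpha_\zeta$ have a common extension, and so their union is an element of $[U]$.
\end{proof}

\section{The main technical result}

We first describe the witnesses for stationarity that our forcing will add.

\begin{definition}
A \textbf{list} is a sequence $\vec{y}=\seq{y_\delta}{\delta<\kappa}$ such that for each $\delta$, either $y_\delta=\emptyset$, or $\delta$ is a limit ordinal and $y_\delta$ is a cofinal subset of $\delta$.
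\begin{enumerate}
\item The list is \textbf{guessing} if for every unbounded $Y\subseteq\kappa$ there is $\delta$ with $\emptyset\neq y_\delta=Y\cap\delta$.
\item A \textbf{certificate} for $A\subseteq\kappa$ with respect to $\vec{y}$ is an unbounded set $X\subseteq\kappa$ such that $\Lim(y_\delta)\cap A\neq\emptyset$ holds whenever $\emptyset\neq y_\delta\subseteq X$.
\end{enumerate}
\end{definition}

The statement that $A$ has a certificate is $\Sigma_1$ in the parameter $\vec{y}$.

\begin{proposition}\label{prop:Sound}
A set that has a certificate with respect to a guessing list is stationary.
\end{proposition}

\begin{proof}
Let $X$ be a certificate for $A$ and let $C$ be a club in $\kappa$. Choose an unbounded $Y\subseteq X$ such that an element of $C$ lies between any two elements of $Y$. Then $\Lim(Y)\subseteq C$. If $\emptyset\neq y_\delta=Y\cap\delta$, then $\Lim(y_\delta)$ is a subset of $C$ that meets $A$.
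\end{proof}

\begin{theorem}\label{theorem:Technical}
Let $\kappa$ be an uncountable cardinal with $\kappa^{{<}\kappa}=\kappa$. There is a poset $\PPP(\kappa)$, definable from $\kappa$, with the following properties:
\begin{enumerate}
\item $\PPP(\kappa)$ is ${<}\kappa$-directed closed.
\item $\PPP(\kappa)$ satisfies the $\kappa^+$-chain condition and has size at most $2^\kappa$.
\item If $G$ is $\PPP(\kappa)$-generic over $\VV$, then, in $\VV[G]$, there is a guessing list $\vec{y}$ such that $A\subseteq\kappa$ has a certificate with respect to $\vec{y}$ whenever $A\cap S$ is stationary for some set $S$ that is slender in $\VV$.
\end{enumerate}
\end{theorem}

The rest of this section is the proof of this theorem. Let $\calU$ be the set of all trees $U$ on $\kappa$ with $[U]=\emptyset$. In forcing extensions, $\calU$ still denotes this ground model set. Let $\DDD$ be the poset of proper initial segments of lists, ordered by end-extension.

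Fix an element $\bot$ of $\HH{\kappa}$ that is not in ${}^{{<}\kappa}\kappa$. A \emph{word} is a function $w$ from an ordinal $\beta\leq\kappa$ to ${}^{{<}\kappa}\kappa\cup\{\bot\}$, and $\beta$ is its \emph{length}. We set
$$\act(w) ~ = ~ \Set{\gamma<\beta}{w(\gamma)\neq\bot}.$$
To \emph{pad} a word is to extend it by values $\bot$ only.

\begin{definition}
Let $w$ be a word and let $y\subseteq\dom(w)$ be non-empty and without a largest element. We say that $w$ \textbf{ascends along} $y$ if the following statements hold:
\begin{enumerate}
\item There is a final segment $y'$ of $y$ such that $y'\subseteq\act(w)$ and $w(\gamma)\subseteq w(\gamma')$ for all $\gamma<\gamma'$ in $y'$.
\item The word $w$ is not constant on any final segment of $y$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:Steps}
Work in a forcing extension of $\VV$ that contains a $\DDD$-generic list $\vec{y}$. The following posets consist of words from $\VV$ of length less than $\kappa$, ordered by end-extension.
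\begin{enumerate}
\item For $U\in\calU$, the poset $\QQQ(U)$ consists of the words $w$ with values in $U\cup\{\bot\}$ that do not ascend along any non-empty $y_\delta$ with $\delta\leq\dom(w)$.
\item For $A\subseteq\kappa$, the poset $\RRR(A)$ consists of the words $w$ such that $\Lim(y_\delta)\cap A\neq\emptyset$ whenever $\delta\leq\dom(w)$ and $\emptyset\neq y_\delta\subseteq\act(w)$.
\end{enumerate}
A set $A\subseteq\kappa$ is \textbf{robust} if there is $U\in\calU$ such that some condition in $\QQQ(U)$ forces that $A\cap S(U)$ is stationary.
\end{definition}

The poset $\QQQ(U)$ is the test forcing mentioned in the introduction, and $\RRR(A)$ adds a certificate for $A$. Robustness does not depend on the choice of $\vec{M}$.

\begin{remark}\label{remark:Steps}
Each of these posets contains the empty word and is closed under initial segments and under padding. Moreover, let $w\in\VV$ be a word of limit length $\delta<\kappa$ whose proper initial segments belong to one of these posets. Then only the requirement concerning $y_\delta$ can prevent $w$ from belonging to it. For both kinds of posets, this requirement is met if $y_\delta=\emptyset$ or $\act(w)$ contains no final segment of $y_\delta$.
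\end{remark}

We now add a generic list and then, $\kappa^+$ many times, force with all the posets $\QQQ(U)$ and with $\RRR(A)$ for all robust $A$.

\begin{definition}\label{def:Iteration}
By recursion, we define posets $\PPP_\alpha$ for $1\leq\alpha\leq\kappa^+$, index sets $I_\alpha$ for $1\leq\alpha<\kappa^+$, and $\PPP_\alpha$-names $\dot{\QQQ}_i$ for $i\in I_\alpha$. For a function $p$, let $p\res\alpha$ be its restriction to $\{0\}\cup\bigcup_{1\leq\eta<\alpha}I_\eta$, and let $p^\alpha=p\setminus(p\res\alpha)$.
\begin{enumerate}
\item A condition in $\PPP_\alpha$ is a function $p$ of size less than $\kappa$ with the following properties:
\begin{enumerate}
\item $0\in\dom(p)\subseteq\{0\}\cup\bigcup_{1\leq\eta<\alpha}I_\eta$ and $p(0)\in\DDD$.
\item If $1\leq\eta<\alpha$, then $p\res\eta\in\PPP_\eta$. If also $i\in\dom(p)\cap I_\eta$, then $p(i)$ is a word of length less than $\kappa$, and $p\res\eta$ forces that this word belongs to $\dot{\QQQ}_i$.
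\end{enumerate}
We set $q\leq p$ if $\dom(p)\subseteq\dom(q)$ and $p(i)\subseteq q(i)$ for all $i\in\dom(p)$. The coordinate $0$ adds a $\DDD$-generic list $\vec{y}$, and Definition \ref{def:Steps} is applied to this list.
\item The set $I_\alpha$ consists of two kinds of indices:
\begin{enumerate}
\item The triples $i=\langle\alpha,0,U\rangle$ with $U\in\calU$. Here $\dot{\QQQ}_i$ names $\QQQ(U)$.
\item The triples $i=\langle\alpha,1,\dot{A}\rangle$, where $\dot{A}$ is a nice $\PPP_\alpha$-name for a subset of $\kappa$ that every condition forces to be robust. Here $\dot{\QQQ}_i$ names $\RRR(\dot{A})$.
\end{enumerate}
\end{enumerate}
Set $\PPP=\PPP_{\kappa^+}$. A condition $p$ is \textbf{level of height $\beta$} if $p(0)$ has length $\beta+1$ and all other $p(i)$ have length $\beta$. We let $\PPP(\kappa)$ be the suborder of level conditions in $\PPP$.
\end{definition}

\begin{proposition}\label{prop:Basic}
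Let $p\in\PPP$ and $1\leq\alpha<\kappa^+$.
\begin{enumerate}
\item If $q\leq p\res\alpha$ in $\PPP_\alpha$, then $q\cup p^\alpha\in\PPP$. If in addition $i\in\dom(p)\cap I_\alpha$ and $q$ forces that a word $w\supseteq p(i)$ belongs to $\dot{\QQQ}_i$, then replacing $p(i)$ by $w$ in $q\cup p^\alpha$ also yields a condition.
\item Extending $p(0)$, adding a new index with the empty word, and padding words of $p$ all yield conditions. In particular, $p$ has level extensions of all sufficiently large heights.
\item If $p'\in\PPP$ agrees with $p$ on $\dom(p)\cap\dom(p')$, then $p\cup p'\in\PPP$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case, check by induction on $\eta$ that the restriction of the new function to $\eta$ lies in $\PPP_\eta$. The requirement on a word at an index in $I_\eta$ persists when the part of the condition below $\eta$ is strengthened, and, by Remark \ref{remark:Steps}, when the word is padded.
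\end{proof}

Thus $\PPP(\kappa)$ is dense in $\PPP$, and $\PPP_\alpha$ is a complete suborder of $\PPP$ with projection $p\mapsto p\res\alpha$. In particular, if $\dot{A}$ is a $\PPP_\alpha$-name and $p$ forces that $\dot{A}$ meets, or avoids, a given ground model set, then so does $p\res\alpha$.

All lower bounds that we need come from the next lemma.

\begin{lemma}\label{lemma:LowerBound}
Let $1\leq\alpha<\kappa^+$, let $\Gamma\subseteq\PPP$ be a directed set of size less than $\kappa$, and let $q\in\PPP_\alpha$ satisfy $q\leq p\res\alpha$ for all $p\in\Gamma$. Define a function $r$ on $\bigcup_{p\in\Gamma}\dom(p^\alpha)$ by
$$r(i) ~ = ~ \bigcup\Set{p(i)}{p\in\Gamma,~i\in\dom(p)}.$$
Let $\delta\in\dom(q(0))$ and $y=q(0)(\delta)$. Assume that each word $r(i)$ has length $\delta$ and satisfies one of the following statements:
\begin{enumerate}
\item[(a)] $r(i)=p(i)$ for some $p\in\Gamma$.
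\item[(b)] $y=\emptyset$, or $\act(r(i))$ contains no final segment of $y$.
\item[(c)] $i=\langle\eta,0,U\rangle$, $y\neq\emptyset$ and $r(i)$ does not ascend along $y$.
\item[(d)] $i=\langle\eta,1,\dot{A}\rangle$ and some $p\in\Gamma$ forces that $\dot{A}$ meets $\Lim(y)$.
\end{enumerate}
Then $q\cup r$ is a condition in $\PPP$ and a lower bound of $\Gamma$.
\end{lemma}

\begin{proof}
We show by induction on $\eta\geq\alpha$ that $(q\cup r)\res\eta\in\PPP_\eta$. Only the successor step needs an argument. Suppose that $s=(q\cup r)\res\eta$ is a condition and $i\in\dom(r)\cap I_\eta$. Since $s\leq p\res\eta$ for all $p\in\Gamma$, the condition $s$ forces $p(i)\in\dot{\QQQ}_i$ whenever $p\in\Gamma$ and $i\in\dom(p)$. This settles case (a). If (a) fails, then $\delta$ is a limit ordinal, and $s$ forces that all proper initial segments of $r(i)$ lie in $\dot{\QQQ}_i$. It also forces $y_\delta=y$. Each of (b), (c) and (d) ensures that $s$ forces the remaining requirement concerning $y_\delta$.
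\end{proof}

\begin{lemma}\label{lemma:ClosureCC}
The poset $\PPP(\kappa)$ is ${<}\kappa$-directed closed. The poset $\PPP$ satisfies the $\kappa^+$-chain condition and has size at most $2^\kappa$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a non-empty directed set of fewer than $\kappa$ level conditions, and let $\delta$ be the supremum of their heights. We apply Lemma \ref{lemma:LowerBound} with $\alpha=1$. Directedness ensures that all words $r(i)$ have length $\delta$. If the supremum is attained, then let $q(0)=\bigcup_{p\in\Gamma}p(0)$; in this case (a) holds for every index. Otherwise, let $q(0)$ extend this union by the value $\emptyset$ at $\delta$; then (b) holds for every index. In both cases, $q\cup r$ is level of height $\delta$.

There are only $\kappa$ many possible values $p(i)$. Since $\kappa^{{<}\kappa}=\kappa$, the $\Delta$-system lemma shows that among any $\kappa^+$ many conditions, there are two that agree on their common domain. These are compatible by Proposition \ref{prop:Basic}. Counting nice names, we now see by induction that each $\PPP_\alpha$ and each $I_\alpha$ has size at most $2^\kappa$.
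\end{proof}

If $G$ is $\PPP$-generic over $\VV$, then we write $G_\alpha=G\cap\PPP_\alpha$ and let $F_i$ be the union of the words $p(i)$ with $p\in G$. We identify generic filters for the posets of Definition \ref{def:Steps} with their unions, which are words of length $\kappa$.

\begin{corollary}\label{cor:Generic}
Let $G$ be $\PPP$-generic over $\VV$, let $1\leq\alpha<\kappa^+$ and let $i\in I_\alpha$.
\begin{enumerate}
\item The word $F_i$ is $\dot{\QQQ}_i^{G_\alpha}$-generic over $\VV[G_\alpha]$.
\item Forcing with $\PPP_\alpha*\dot{\QQQ}_i$ adds no sequences of elements of $\VV$ of length less than $\kappa$.
\item Every subset of $G_\alpha$ of size less than $\kappa$ in $\VV$ has a lower bound in $G_\alpha$.
\item Every subset of $\kappa$ in $\VV[G]$ belongs to $\VV[G_\eta]$ for some $1\leq\eta<\kappa^+$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition \ref{prop:Basic}, the map $p\mapsto(p\res\alpha,p(i))$ is a projection from a dense subset of $\PPP$ onto a dense subset of $\PPP_\alpha*\dot{\QQQ}_i$. Together with Lemmas \ref{lemma:Closed} and \ref{lemma:ClosureCC}, this gives (1) and (2). For (3), restrict a lower bound in $G$ to $\alpha$. Statement (4) follows from the chain condition, because $\PPP$ is the union of the posets $\PPP_\eta$ with $\eta<\kappa^+$.
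\end{proof}

The next lemma is the key step. Its proof uses a $\QQQ(U)$-generic word to build a system of conditions indexed by $U$. Each node $u$ may write only on an interval where the generic word has value $u$. This guarantees lower bounds along all branches of length less than $\kappa$.

\begin{lemma}\label{lemma:Key}
Let $G$ be $\PPP$-generic over $\VV$ and let $1\leq\alpha<\kappa^+$. If $A\subseteq\kappa$ is robust in $\VV[G_\alpha]$, then $A$ is stationary in $\VV[G]$.
\end{lemma}

\begin{proof}
Assume not. Choose a $\PPP_\alpha$-name $\dot{A}$ for $A$, a $\PPP$-name $\dot{C}$, and a level condition $p_*\in G$ of height $\beta_*$ forcing that $\dot{C}$ is a club in $\kappa$ disjoint from $\dot{A}$. From now on, we only use the part $G_\alpha$ of $G$.

By robustness, there are $U\in\calU$ and a word $F$ that is $\QQQ(U)$-generic over $\VV[G_\alpha]$ such that $A\cap S(U)$ is stationary in $\VV[G_\alpha][F]$. We derive a contradiction in this model. By Corollary \ref{cor:Generic}, it has the same sequences of elements of $\VV$ of length less than $\kappa$ as $\VV$.

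Call a pair $(r,\beta)$ a \emph{tail} if the following statements hold:
\begin{itemize}
\item $\beta_*\leq\beta<\kappa$, and $r$ assigns words of length $\beta$ to indices from $\bigcup_{\eta\geq\alpha}I_\eta$.
\item There is $q\in G_\alpha$ such that $q\cup r$ is a condition below $p_*$.
\end{itemize}
The tail \emph{captures} an ordinal $\zeta$ if $q$ can be chosen so that $q\cup r$ forces $\zeta\in\dot{C}$. In both definitions, $q$ can be replaced by any stronger element of $G_\alpha$. Both notions are definable in $\VV[G_\alpha]$.

\begin{claim}\label{claim:Step}
Let $(r,\beta)$ be a tail and let $u\in U$. Then there are an ordinal $\gamma\geq\beta$ and a tail $(r',\beta')$ with $\beta'>\gamma$ such that the following statements hold:
\begin{enumerate}
\item If $i\in\dom(r)$, then $i\in\dom(r')$ and $r'(i)$ extends the padding of $r(i)$ to length $\gamma$.
\item The tail $(r',\beta')$ captures an element of $[\gamma,\beta')$.
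\item The word $F$ is constant with value $u$ on $[\gamma,\beta')$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:Step}]
We give a density argument for $\QQQ(U)$ in $\VV[G_\alpha]$. Let $w\in\QQQ(U)$. After padding, we may assume that its length $\gamma$ is at least $\beta$. Let $\bar{r}$ result from padding all words of $r$ to length $\gamma$, and let $q_0\in G_\alpha$ witness that $(r,\beta)$ is a tail.

For every $q\leq q_0$ in $\PPP_\alpha$, the condition $q\cup\bar{r}$ has a level extension $p$, of some height $\beta'>\gamma$, that forces a particular element of $[\gamma,\beta')$ into $\dot{C}$. By the genericity of $G_\alpha$, there is such a $p$ with $p\res\alpha\in G_\alpha$. Then $(p^\alpha,\beta')$ is a tail satisfying (1) and (2).

Extend $w$ to length $\beta'$ by the constant value $u$. If $\gamma<\delta\leq\beta'$ and $y_\delta\neq\emptyset$, then the new word is constant on a final segment of $y_\delta$, so it does not ascend along $y_\delta$. Hence the new word lies in $\QQQ(U)$, and it forces (3).
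\end{proof}

We now define tails $(r_u,\beta_u)$ for all $u\in U$, by recursion on the length of $u$.
\begin{itemize}
\item Set $(r_\emptyset,\beta_\emptyset)=(p_*^\alpha,\beta_*)$.
\item If $u$ has an immediate predecessor $u^-$, then apply Claim \ref{claim:Step} to $(r_{u^-},\beta_{u^-})$ and $u$. Let $(r_u,\beta_u)$ be the resulting tail, and let $J_u$ be the resulting interval $[\gamma,\beta_u)$.
\item If $b\in{}^{{<}\kappa}\kappa$ has limit length and all its proper initial segments lie in $U$, then let $r_b$ be the coordinatewise union of the $r_v$ with $v\subsetneq b$, and set $\beta_b=\sup_{v\subsetneq b}\beta_v$. We make this definition whether or not $b$ belongs to $U$.
\end{itemize}
The next claim shows that the recursion does not break down.

\begin{claim}\label{claim:Limit}
In the last case, if $(r_v,\beta_v)$ is a tail for all $v\subsetneq b$, then $(r_b,\beta_b)$ is a tail.
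\end{claim}

\begin{proof}[Proof of Claim \ref{claim:Limit}]
Set $\delta=\beta_b$. The ordinals $\beta_v$ increase strictly and continuously along $b$. Hence $\delta$ is a limit ordinal and all words of $r_b$ have length $\delta$. Let $J$ be the union of the intervals $J_u$, where $u\subsetneq b$ has successor length.

Suppose that $y_\delta\neq\emptyset$. Then $J$ contains no final segment of $y_\delta$. Indeed, $F$ has value $u$ on $J_u$, the interval $J_u$ lies below $J_{u'}$ whenever $u\subsetneq u'$, and each $J_u$ is bounded in $\delta$. So if $J$ contained a final segment of $y_\delta$, then $F$ would ascend along $y_\delta$, contradicting $F\res\delta\in\QQQ(U)$.

Now fix $i\in\dom(r_b)$ and $v\subsetneq b$ with $i\in\dom(r_v)$. Every ordinal in $[\beta_v,\delta)$ lies in an interval $[\beta_{u^-},\beta_u)$, where $v\subsetneq u\subsetneq b$ and $u$ has successor length. By part (1) of Claim \ref{claim:Step}, the word $r_b(i)$ has value $\bot$ on $[\beta_{u^-},\beta_u)\setminus J_u$. Therefore
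$$\act(r_b(i))\setminus\beta_v ~ \subseteq ~ J.$$
It follows that either $y_\delta=\emptyset$, or $\act(r_b(i))$ contains no final segment of $y_\delta$.

The sequence $\seq{r_v}{v\subsetneq b}$ belongs to $\VV$. By Corollary \ref{cor:Generic}, there is a single $q\in G_\alpha$ such that $\delta\in\dom(q(0))$ and $q\cup r_v$ is a condition below $p_*$ for all $v\subsetneq b$. Then $q(0)(\delta)=y_\delta$. Apply Lemma \ref{lemma:LowerBound} in $\VV$ to $q$ and the chain $\Set{q\cup r_v}{v\subsetneq b}$. Case (b) holds for every index, so $q\cup r_b$ is a condition below $p_*$.
\end{proof}

In $\VV[G_\alpha][F]$, there are club many $\delta<\kappa$ such that $\beta_u<\delta$ for all $u\in U\cap M_\delta$. Choose such a $\delta$ in $A\cap S(U)$, and let $b$ witness $\delta\in S(U)$. Then $\gamma\leq\beta_{b\res\gamma}<\delta$ for all $\gamma<\delta$, and so $\beta_b=\delta$.

For each $u\subsetneq b$ of successor length, the tail $(r_u,\beta_u)$ captures some $\zeta_u\in J_u$, and these ordinals are cofinal in $\delta$. By Claim \ref{claim:Limit} and Corollary \ref{cor:Generic}, there is $q\in G_\alpha$ such that $q\cup r_b$ is a condition below $p_*$ that forces all the $\zeta_u$ into $\dot{C}$. This condition forces $\delta\in\dot{C}$, and hence $\delta\notin\dot{A}$. Since $\dot{A}$ is a $\PPP_\alpha$-name, $q$ already forces $\delta\notin\dot{A}$. This contradicts $\delta\in A$.
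\end{proof}

\begin{lemma}\label{lemma:Guess}
The poset $\PPP$ forces that the generic list $\vec{y}$ is guessing.
\end{lemma}

\begin{proof}
Let $p_0$ be a level condition forcing that $\dot{Y}$ is an unbounded subset of $\kappa$. We first make two observations about any $\PPP$-generic extension $\VV[G]$ with $p_0\in G$. Set $Y=\dot{Y}^G$.

If $i=\langle\eta,1,\dot{A}\rangle$ is an index, then $\dot{A}^{G_\eta}$ is stationary in $\VV[G]$ by Lemma \ref{lemma:Key}. So it meets the club $\Lim(Y)$.

If $i=\langle\eta,0,U\rangle$ is an index, then $F_i$ does not ascend along $Y$. Otherwise, by the regularity of $\kappa$, the union of its values on a final segment of $Y$ would be a cofinal branch of $U$, contradicting Lemmas \ref{lemma:Closed} and \ref{lemma:ClosureCC}. Call a pair $\zeta<\zeta'$ a \emph{break} of a word $w$ if $w(\zeta)=\bot$, $w(\zeta')=\bot$ or $w(\zeta)\nsubseteq w(\zeta')$. Then either $F_i$ is constant on a final segment of $Y$, or every final segment of $Y$ contains a break of $F_i$.

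Work in $\VV$. Using these observations and the closure of $\PPP(\kappa)$, we can build a descending sequence $\seq{p_n}{n<\omega}$ of level conditions, with strictly increasing heights $\beta_n$, such that the following statements hold for all $n$:
\begin{enumerate}
\item The condition $p_{n+1}$ decides $\dot{Y}\cap\beta_n$ and forces that $\dot{Y}$ meets $[\beta_n,\beta_{n+1})$.
\item If $i=\langle\eta,1,\dot{A}\rangle\in\dom(p_n)$, then $p_{n+1}$ forces $\dot{A}\cap\Lim(\dot{Y})\cap\beta_{n+1}\neq\emptyset$.
\item If $i=\langle\eta,0,U\rangle\in\dom(p_n)$, then either $p_{n+1}$ forces that $F_i$ is constant on $\dot{Y}\setminus\beta_{n+1}$, or it forces that $\dot{Y}\cap[\beta_n,\beta_{n+1})$ contains a break of $F_i$.
\end{enumerate}
At each step, we first decide fewer than $\kappa$ many witnesses and then pad to a height above all of them.

Set $\delta=\sup_n\beta_n$, and let $y$ be the union of the values decided for the sets $\dot{Y}\cap\beta_n$. By (1), the set $y$ is cofinal in $\delta$. Let $q\in\PPP_1$ be such that $q(0)$ extends $\bigcup_n p_n(0)$ by the value $y$ at $\delta$. We check the assumptions of Lemma \ref{lemma:LowerBound} for $\alpha=1$ and $\Gamma=\Set{p_n}{n<\omega}$. All words $r(i)$ have length $\delta$.

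If $i=\langle\eta,1,\dot{A}\rangle\in\dom(p_n)$, then $p_{n+2}$ forces that $\dot{A}$ meets $\Lim(y)$, so (d) holds. Now let $i=\langle\eta,0,U\rangle\in\dom(r)$. If the first alternative in (3) occurs for some $n$, then $r(i)$ is constant on a final segment of $y$. If not, then every final segment of $y$ contains a break of $r(i)$. In both cases, (c) holds.

Thus $q\cup r$ is a condition below $p_0$, and it forces $\emptyset\neq y_\delta=\dot{Y}\cap\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Technical}]
Parts (1) and (2) follow from Lemma \ref{lemma:ClosureCC}. For (3), let $G$ be $\PPP$-generic over $\VV$. The generic list is guessing in $\VV[G]$ by Lemma \ref{lemma:Guess}. Suppose that $A\cap S$ is stationary in $\VV[G]$ and that $U\in\calU$ witnesses the slenderness of $S$ in $\VV$. Then $A\cap S(U)$ is stationary in $\VV[G]$.

Choose $1\leq\alpha<\kappa^+$ with $A\in\VV[G_\alpha]$. The word $F=F_{\langle\alpha,0,U\rangle}$ is $\QQQ(U)$-generic over $\VV[G_\alpha]$, and $A\cap S(U)$ is stationary in the inner model $\VV[G_\alpha][F]$ of $\VV[G]$. Hence $A$ is robust in $\VV[G_\alpha]$.

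The set $\kappa$ is robust in every $\PPP_\alpha$-generic extension. This is because $S^\kappa_\omega$ is slender in $\VV$, and it is stationary in every extension in which $\kappa$ is regular and uncountable. By mixing a name for $A$ with $\check{\kappa}$, we therefore find an index $i=\langle\alpha,1,\dot{A}\rangle$ with $\dot{A}^{G_\alpha}=A$.

Set $X=\act(F_i)$. Appending one arbitrary value to a word in $\RRR(A)$ gives a word in $\RRR(A)$, so $X$ is unbounded by genericity. All proper initial segments of $F_i$ lie in $\RRR(A)$, and hence $X$ is a certificate for $A$.
\end{proof}

\begin{remark}
If $\kappa$ is slender in $\VV$, then in $\VV[G]$ a subset of $\kappa$ is stationary if and only if it has a certificate. If $\kappa$ is not slender in $\VV$, then the theorem makes no claim about slender sets that are witnessed only by new trees.
\end{remark}

\section{Applications}\label{section:Appl}

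It remains to derive the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{Main1}]
Part (1) is Lemma \ref{lemma:Necessary}. For (2), let $G$ be $\PPP(\kappa)$-generic over $\VV$ and let $S$ be slender in $\VV$. By Theorem \ref{theorem:Technical} and Proposition \ref{prop:Sound}, in $\VV[G]$ we have
$$\NS\res S ~ = ~ \Set{A\subseteq S}{\text{$A$ has no certificate with respect to $\vec{y}$}}.$$
This is a $\Pi_1$-definition with parameters $S$ and $\vec{y}$.
\end{proof}

\begin{corollary}\label{cor:Theta}
Let $S\subseteq\kappa$ be stationary and slender, and let $\theta$ be an infinite cardinal with $\theta^\kappa=\theta$. Then some ${<}\kappa$-directed closed poset with the $\kappa^+$-chain condition forces that $2^\kappa=\theta$ and $\NS\res S$ is $\Del$-definable.
\end{corollary}

\begin{proof}
Force with $\Add{\kappa}{\theta}$ and then with the poset $\PPP(\kappa)$ of the extension. The first step forces $2^\kappa=\theta$ and preserves both $\kappa^{{<}\kappa}=\kappa$ and the slenderness of $S$. The second step does not change $2^\kappa$, by part (2) of Theorem \ref{theorem:Technical}.
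\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
An inaccessible cardinal that is not weakly compact carries an Aronszajn tree. So in all cases, $\kappa$ is slender by Lemma \ref{lemma:Examples}, and Corollary \ref{cor:Theta} applies with $S=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main4}]
Combine Lemmas \ref{lemma:Necessary} and \ref{lemma:Singular}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Main5}]
Force with $\SSS(\kappa,\omega_2)$ and then with $\PPP(\kappa)$. The first step preserves cofinalities and $\kappa^{{<}\kappa}=\kappa$, and it makes $\kappa$ slender by Lemmas \ref{lemma:Square} and \ref{lemma:Examples}. Hence the second step makes $\NS_\kappa$ $\Del$-definable. On the other hand, $\Add{\kappa}{\kappa^+}$ forces that $\NS_\kappa$ is not $\Del$-definable (see \cite[Lemma 1.1]{CL}). All these posets preserve $\FA$ by Lemma \ref{lemma:FA}.
\end{proof}

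\begin{remark}\label{remark:CL}
Assume that $2^{\omega_1}=\omega_2$, as is the case under $\PFA$. Corollary \ref{cor:Theta} applies to $S^{\omega_2}_\omega$ and, more generally, to every stationary set in $I[\omega_2]$. If $\CH$ holds, then there is an $\omega_2$-Aronszajn tree, and the corollary applies to $\omega_2$ itself. With Lemma \ref{lemma:FA}, this gives both main theorems of \cite{CL}. It also extends the first of them to the axiom $\PFA$, which is not covered there.
\end{remark}

In the last proof, we use the standard theory of Easton support iterations and of lifting embeddings, as presented in \cite{Cummings}.

\begin{proof}[Proof of Theorem \ref{Main3}]
For a singular cardinal $\lambda$, let $\mu_\lambda$ be the least $\tau<\lambda$ that is $\nu$-supercompact in $\VV$ for all $\nu<\lambda$. If there is no such $\tau$, then set $\mu_\lambda=\omega_1$. By the $\GCH$, the cardinal $\mu_\lambda$ depends only on $\VV_\lambda$.

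We define an Easton support iteration of class length. Let $\OOO_\alpha$ be the part formed by the stages below $\alpha$, and let $G_\alpha$ now denote the corresponding part of the generic filter $G$. Forcing takes place only at uncountable regular cardinals $\kappa$ such that $\kappa^{{<}\kappa}=\kappa$ in $\VV[G_\kappa]$. At such a stage, we proceed as follows:
\begin{itemize}
\item If $\kappa$ is weakly compact in $\VV[G_\kappa]$, then we do nothing.
\item If $\kappa=\lambda^+$ for a singular $\lambda$, then we force with $\SSS(\kappa,\mu_\lambda)$ and then with $\PPP(\kappa)$.
\item Otherwise, we force with $\PPP(\kappa)$.
\end{itemize}
The forcing at stage $\kappa$ is $\kappa$-strategically closed, satisfies the $\kappa^+$-chain condition and has a dense subset of size at most $2^\kappa$. The usual induction shows that for regular $\kappa$, the poset $\OOO_{\kappa+1}$ has the $\kappa^+$-chain condition and a dense subset of size at most $\kappa^+$, and the rest of the iteration is forced to be $\kappa^+$-strategically closed. Consequently, the iteration preserves $\ZFC$, cofinalities and the $\GCH$, and $\VV[G]$ has the same subsets of $\kappa$ as $\VV[G_{\kappa+1}]$. In particular, $\kappa^{{<}\kappa}=\kappa$ holds in $\VV[G_\kappa]$ for every uncountable regular $\kappa$.

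\smallskip

(1) If $\kappa$ is weakly compact in $\VV[G]$, then $\NS_\kappa$ is not $\Del$-definable there, by Lemmas \ref{lemma:Examples} and \ref{lemma:Necessary}. Suppose that $\kappa$ is uncountable, regular and not weakly compact in $\VV[G]$. Then the first case does not occur at stage $\kappa$, since otherwise $\VV[G]$ and $\VV[G_\kappa]$ would have the same subsets of $\kappa$.

We claim that there is a $\kappa$-Aronszajn tree in the model over which we force with $\PPP(\kappa)$. For successors of singular cardinals, this is Lemma \ref{lemma:Square}. For successors of regular cardinals, it follows from the $\GCH$ by Specker's theorem. For inaccessible cardinals, it follows from the failure of weak compactness. So $\kappa$ is slender in that model. Hence, in $\VV[G_{\kappa+1}]$, the stationary subsets of $\kappa$ are exactly those with a certificate with respect to the list added at stage $\kappa$. This remains true in $\VV[G]$, because no further subsets of $\kappa$ are added.

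\smallskip

(2) Let $\kappa$ be weakly compact in $\VV$. Then $\OOO_\kappa\subseteq\VV_\kappa$ has the $\kappa$-chain condition, and $\kappa$ is inaccessible in $\VV[G_\kappa]$. It suffices to show that $\kappa$ has the tree property in $\VV[G_\kappa]$, since then stage $\kappa$ is trivial and later stages add no subsets of $\kappa$.

Let $\dot{T}$ be a nice $\OOO_\kappa$-name for a $\kappa$-tree with underlying set $\kappa$. By weak compactness (see \cite{Hauser}), there is an elementary embedding $j:M\to N$ with critical point $\kappa$, where $M$ and $N$ are transitive models of $\ZFC^-$ of size $\kappa$ that are closed under ${<}\kappa$-sequences, and $\VV_\kappa,\OOO_\kappa,\dot{T}\in M$. The iteration $j(\OOO_\kappa)$ begins with $\OOO_\kappa$, and its remaining part is $\kappa$-strategically closed in $N[G_\kappa]$. This model has size $\kappa$ and is closed under ${<}\kappa$-sequences in $\VV[G_\kappa]$. So we can build a filter $H\in\VV[G_\kappa]$ that is generic over $N[G_\kappa]$ for the remaining part. Then $j$ lifts to an embedding $M[G_\kappa]\to N[G_\kappa*H]$ in $\VV[G_\kappa]$. The predecessors of a node on level $\kappa$ of $j(\dot{T}^{G_\kappa})$ form a cofinal branch of $\dot{T}^{G_\kappa}$.

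\smallskip

(3) Let $\sigma$ be the least supercompact cardinal. A cardinal $\tau<\sigma$ that is $\nu$-supercompact for all $\nu<\sigma$ is supercompact (see \cite[Section 22]{Kanamori}). Hence $\mu_\lambda=\sigma$ for all singular $\lambda>\sigma$. So the part of the iteration from stage $\sigma$ on is forced to be ${<}\sigma$-directed closed.

Fix a regular $\nu\geq\sigma$ and set $\theta=\nu^{+++}$. We may regard $\OOO_\theta$ as a poset of size $\theta$. Choose $j:\VV\to N$ with critical point $\sigma$ such that $j(\sigma)>\theta$, ${}^\theta N\subseteq N$ and $\VV_{\theta+\omega}\subseteq N$. Then $N$ computes the stages below $\theta$ correctly, so $j(\OOO_\theta)$ begins with $\OOO_\theta$. Its remaining part is $\theta$-strategically closed in $N[G_\theta]$. This is also true in $\VV[G_\theta]$, where $N[G_\theta]$ is closed under $\theta$-sequences.

Force over $\VV[G_\theta]$ to add a generic $H$ for the stages in $[\theta,j(\sigma))$, and lift $j$ to an embedding $\VV[G_\sigma]\to N[G_\theta*H]$. Consider the pointwise image of the part of $G$ on $[\sigma,\theta)$. It belongs to $N[G_\theta*H]$ and is a directed set of size at most $\theta$ in a ${<}j(\sigma)$-directed closed poset. Force below a lower bound of this set, and lift $j$ to $\VV[G_\theta]$.

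The set $j[\nu]$ now induces a normal fine ultrafilter on $\wp_\sigma(\nu)^{\VV[G_\theta]}$. This ultrafilter is a subset of $\VV[G_\theta]$ of size less than $\theta$, so by strategic closure it belongs to $\VV[G_\theta]$. The stages from $\theta$ on add no sequences of length less than $\theta$. Hence $\sigma$ is $\nu$-supercompact in $\VV[G]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cox}
Sean Cox.
\newblock Forcing axioms, approachability, and stationary set reflection.
\newblock {\em J. Symb. Log.}, 86(2):499--530, 2021.

\bibitem{CL}
Sean Cox and Philipp L\"ucke.
\newblock Forcing axioms and the complexity of non-stationary ideals.
\newblock {\em Monatsh. Math.}, 199:45--84, 2022.

\bibitem{Cummings}
James Cummings.
\newblock Iterated forcing and elementary embeddings.
\newblock In {\em Handbook of set theory}, pages 775--883. Springer, Dordrecht, 2010.

\bibitem{FHK}
Sy-David Friedman, Tapani Hyttinen, and Vadim Kulikov.
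\newblock Generalized descriptive set theory and classification theory.
\newblock {\em Mem. Amer. Math. Soc.}, 230(1081), 2014.

\bibitem{FW}
Sy-David Friedman and Liuzhen Wu.
\newblock Large cardinals and $\Delta_1$ definability of the nonstationary ideal.
\newblock Preprint.

\bibitem{FWZ}
Sy-David Friedman, Liuzhen Wu, and Lyubomyr Zdomskyy.
\newblock $\Delta_1$-definability of the non-stationary ideal at successor cardinals.
\newblock {\em Fund. Math.}, 229(3):231--254, 2015.

\bibitem{Hauser}
Kai Hauser.
\newblock Indescribable cardinals and elementary embeddings.
\newblock {\em J. Symb. Log.}, 56(2):439--457, 1991.

\bibitem{HLSW}
Stefan Hoffelner, Paul Larson, Ralf Schindler, and Liuzhen Wu.
\newblock Forcing axioms and the definability of the nonstationary ideal on $\omega_1$.
\newblock arXiv:2208.05288, 2022.

\bibitem{HR}
Tapani Hyttinen and Mika Rautila.
\newblock The canary tree revisited.
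\newblock {\em J. Symb. Log.}, 66(4):1677--1694, 2001.

\bibitem{Kanamori}
Akihiro Kanamori.
\newblock {\em The higher infinite}.
\newblock Springer, Berlin, second edition, 2003.

\bibitem{KY}
Bernhard K\"onig and Yasuo Yoshinobu.
\newblock Fragments of Martin's Maximum in generic extensions.
\newblock {\em Math. Log. Q.}, 50(3):297--302, 2004.

\bibitem{LH}
Chris Lambie-Hanson.
\newblock Squares and narrow systems.
\newblock {\em J. Symb. Log.}, 82(3):834--859, 2017.

\bibitem{LHL}
Chris Lambie-Hanson and Philipp L\"ucke.
\newblock Squares, ascent paths, and chain conditions.
\newblock {\em J. Symb. Log.}, 83(4):1512--1538, 2018.

\bibitem{Larson}
Paul Larson.
\newblock Separating stationary reflection principles.
\newblock {\em J. Symb. Log.}, 65(1):247--258, 2000.

\bibitem{Luecke}
Philipp L\"ucke.
\newblock $\Sigma^1_1$-definability at uncountable regular cardinals.
\newblock {\em J. Symb. Log.}, 77(3):1011--1046, 2012.

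\bibitem{Survey}
Philipp L\"ucke.
\newblock The complexity of non-stationary ideals.
\newblock arXiv:2404.03315, 2024.

\bibitem{MaSh}
Menachem Magidor and Saharon Shelah.
\newblock The tree property at successors of singular cardinals.
\newblock {\em Arch. Math. Logic}, 35:385--404, 1996.

\bibitem{MS}
Alan~H. Mekler and Saharon Shelah.
\newblock The canary tree.
\newblock {\em Canad. Math. Bull.}, 36(2):209--215, 1993.

\bibitem{MV}
Alan~H. Mekler and Jouko V\"a\"an\"anen.
\newblock Trees and $\Pi^1_1$-subsets of ${}^{\omega_1}\omega_1$.
\newblock {\em J. Symb. Log.}, 58(3):1052--1070, 1993.

\bibitem{Solovay}
Robert~M. Solovay.
\newblock Strongly compact cardinals and the GCH.
\newblock In {\em Proceedings of the Tarski Symposium}, pages 365--372. Amer. Math. Soc., Providence, 1974.

\bibitem{Weiss}
Christoph Wei{\ss}.
\newblock The combinatorial essence of supercompactness.
\newblock {\em Ann. Pure Appl. Logic}, 163(11):1710--1717, 2012.

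\end{thebibliography}

\end{document}
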